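\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lem}{Lemma}[section]
\newtheorem{teo}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\E}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\title{Degenerate problems with arbitrary powers\\ of analytic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent We consider the degenerate elliptic operators
\[
\mathcal L=\dv(a\nabla)+b\cdot\nabla-V,\qquad
a\xi\cdot\xi\approx\sum_i\prod_j|w_j|^{2\alpha_{ij}}(X_i\cdot\xi)^2,
\]
where the vector fields $X_i$ and the functions $w_j$ are real analytic and the $\alpha_{ij}\ge0$ are arbitrary real numbers. With no hypothesis on the zero sets of the $w_j$, we prove that the control distance is locally doubling and that $\dv(a\nabla)$ satisfies Gaussian upper bounds. For drifts of power type we find a pointwise inequality which is necessary and sufficient for analyticity of the semigroup and for maximal regularity in $L^p$.
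\end{abstract}

\section{Introduction}
The subject of this paper is the family of degenerate operators
\begin{equation}\label{L}
\mathcal L=\dv(a\nabla)+b\cdot\nabla-V,\qquad
a\xi\cdot\xi\approx\sum_{i=1}^q\lambda_i^2(X_i\cdot\xi)^2,\qquad
\lambda_i=\prod_{j=1}^m|w_j|^{\alpha_{ij}},
\end{equation}
together with $D_t-\mathcal L$, in a bounded open set $\Omega\subset\R^n$.

The matrix $a$ is real, symmetric and measurable. The vector fields $X_i$ and the functions $w_j\not\equiv0$ are real analytic in a connected open set $U\supset\overline\Omega$, and the $X_i$ satisfy H\"ormander's condition at one point at least. The exponents $\alpha_{ij}$ are any nonnegative real numbers. Thus each direction has its own rate of degeneracy, the directions need not commute, and the degeneracy set can have corners, cusps and tangencies of any kind. In general the fields $\lambda_iX_i$ are not Lipschitz.

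For even integer exponents these fields are smooth. Under H\"ormander's condition, doubling, the Poincar\'e inequality and kernel bounds are then due to Nagel, Stein and Wainger \cite{NSW}, Jerison \cite{Je} and Jerison and S\'anchez-Calle \cite{JS}. Smooth subelliptic matrices are treated by Fefferman and Phong \cite{FP}. The extensions in \cite{BBP,MM} keep enough smoothness to compute the commutators.

Real exponents appear in the work of Franchi and Lanconelli \cite{FL} and of Sawyer and Wheeden \cite{SW} on diagonal systems, under structural assumptions. A special non-diagonal family is considered in \cite{EL}. Robinson and Sikora \cite{RS} prove Gaussian upper bounds when the $X_i$ are coordinate fields and the $\lambda_i$ are two powers of the distance from a linear subspace. They also show that the kernel can be discontinuous, so that these bounds cannot be reached through Harnack's inequality.

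Generation of analytic semigroups in the presence of a drift has been obtained model by model. See \cite{FMPP,FMPS2} for first order degeneracy at a smooth boundary, \cite{FMPS1} for tangential degeneracy, \cite{FMP,KR} for degeneracy of order at least two, and \cite{AM,EM} for the operators of population genetics. Metafune, Negro and Spina \cite{MNS} unified several of these models by means of
\begin{equation}\label{model}
y^{\alpha_1}\Delta_x+y^{\alpha_2}\Big(D_{yy}+\frac cyD_y-\frac {b}{y^2}\Big),\qquad \alpha_2<2,\quad\alpha_2-\alpha_1<2,
\end{equation}
in the half-space ($b,c$ constant). Their stated goal is to treat domains with different normal and tangential rates, and they leave the remaining exponents open. Later results in the half-space include \cite{DPT,MNS2,Ne,NS}.

\medskip
We show that the whole class \eqref{L} admits a single theory. Let $d$ be the control distance of the fields $\lambda_iX_i$. Its small balls always satisfy
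\[
|B(x,2r)|\le C|B(x,r)|
\]
and a $p$-Poincar\'e inequality for $p$ above an explicit threshold (Theorem \ref{balls}). The threshold can exceed $2$. Even so, for small times the heat kernel of $\dv(a\nabla)$ always obeys
\begin{equation}\label{gauss}
K_t(x,y)+t|D_tK_t(x,y)|\le\frac{C}{|B(x,\sqrt t)|}\exp\Big(-c\,\frac{d(x,y)^2}{t}\Big),
\end{equation}
and the semigroup is analytic in $L^1$ (Theorem \ref{kernel}).

Next, let $\Omega$ be bounded by the zero sets of the $w_j$, let $\mathcal L$ be elliptic inside $\Omega$, and let $b$ be analytic or, more generally, of the power type described in Section 7. Define $\varrho(x)$ as the largest $r\le1$ such that
\begin{equation}\label{rho}
r^{|J|}\lambda(x)^J|X^Jw_j(x)|\le|w_j(x)|\qquad\text{for all $j$ and } 1\le|J|\le N,
\end{equation}
where $N$ is any sufficiently large integer. We prove that the Dirichlet realization of $\mathcal L$ generates an analytic semigroup in $L^p(\Omega)$, $1<p<\infty$, \emph{if and only if}
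\begin{equation}\label{D}
r^2|b(x)\cdot\xi|\le C\sum_{1\le|J|\le N}r^{|J|}\lambda(x)^J|X_{[J]}(x)\cdot\xi|,\qquad 0<r\le\varrho(x),\ \xi\in\R^n,
\end{equation}
for all $x\in\Omega$, and that it then has maximal regularity (Theorem \ref{main}). This condition is checked by differentiating the coefficients. It does not imply that the associated form is sectorial. In a domain with regular analytic boundary it gives the exact admissible size of the normal and tangential drift for all rates $\alpha_1,\alpha_2\ge0$, without the restrictions in \eqref{model}.

\medskip
The proofs rest on two observations. First, $B(x,r)$ should be a box with sides $\delta_i$ along the $X_i$, where $\delta_i$ is $r$ times the maximum of $\lambda_i$ on the box itself. In logarithmic variables this is a fixed point equation for a monotone, convex, piecewise affine map. Its solution turns out to be stable, and stability gives doubling.

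Second, a function of low energy has a fixed part of its mass where the weights are essentially constant:
\begin{equation}\label{key}
\|u\|_2^2\le2\int_{\{\varrho\ge r\}}|u|^2+Cr^2\sum_i\|\lambda_iX_iu\|_2^2 .
\end{equation}
This can be checked along the integral curves of one field at a time. On such a curve, a zero of $\lambda_i$ stops the diffusion when its order is at least $1/2$. To trap a function one needs two such zeros close to each other. Their total order is then at least $1$, and this makes the diffusion between them so slow that the trap is not small for the control distance.

The restrictions are discussed in Section 8.3: the results fail for $C^\infty$ functions $w_j$, and also for negative exponents, even if the $\lambda_i$ stay bounded. Unlike \cite{MNS}, we do not describe the domain of the generator. Analytic matrices which are not comparable to a sum as in \eqref{L} are not covered.

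\medskip
Section 2 collects what we need on multi-parameter boxes, and Section 3 solves the fixed point equation. Section 4 contains the one dimensional analysis and the proof of \eqref{key}. Balls, kernels and drifts are treated in Sections 5, 6 and 7. Section 8 is devoted to examples.

\bigskip\noindent\textbf{Notation.}
For a word $J=(i_1,\dots,i_k)$ and $\delta\in\R^q$ we put $|J|=k$, $\delta^J=\delta_{i_1}\cdots\delta_{i_k}$, $X^J=X_{i_1}\cdots X_{i_k}$ and $X_{[J]}=[X_{i_1},[\dots,X_{i_k}]]$. Inequalities between vectors are componentwise. We write
\[
\Gamma(u)=\sum_i\lambda_i^2|X_iu|^2,\qquad \E(u)=\int\Gamma(u).
\]
The distance $d(x,y)\in[0,\infty]$ is the infimum of the times needed to go from $x$ to $y$ in $U$ with velocity $\sum c_i\lambda_iX_i$, $|c_i|\le1$. The set $U_0$, where no $w_j$ vanishes and H\"ormander's condition holds, is open and has full measure in $U$. We fix an open set $U'$ with $\overline\Omega\subset U'\Subset U$. \emph{Centres of balls and boxes always belong to $U_0$ and to a compact neighbourhood of $\overline\Omega$ in $U'$, and radii are smaller than some $r_0>0$.} Constants never depend on centres and radii.

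\section{Boxes adapted to analytic vector fields}
The following use of Noetherianity is taken from \cite{SS}.

\begin{lem}\label{noether}
There is $N$ such that every point of $\overline{U'}$ has a neighbourhood where, for all words $I$,
\[
\delta^IX^Iw_j=\sum_{|J|\le N}c_{IJj}\,\delta^JX^Jw_j,\qquad
\delta^IX_{[I]}=\sum_{1\le|J|\le N}c_{IJ}\,\delta^JX_{[J]},
\]
with coefficients polynomial in $\delta$ and analytic in $x$.
\end{lem}
\begin{proof}
Let $\mathcal O$ be the ring of analytic germs at the point. Since $\mathcal O[\delta]$ is Noetherian, for some $N$ the relations with $|I|=N+1$ hold for germs, hence in a neighbourhood. Applying $\delta_iX_i$, or commuting with it, gives them there for all longer words. Compactness gives a common $N$.
\end{proof}

We fix such an $N$ and multiply the $w_j$ by constants so that $|X^Jw_j|\le1$ in $U'$ for $|J|\le N$. This changes $\lambda_i$, $d$ and $\varrho$ by bounded factors and does not affect \eqref{D}. Set
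\[
[w_j](x,\delta)=\max_{0\le|J|\le N}\delta^J|X^Jw_j(x)|,\qquad
v(x,\delta)=\max_{1\le|J_l|\le N}\big|\det\big(\delta^{J_l}X_{[J_l]}(x)\big)_{l=1}^n\big| .
\]
By Lemma \ref{noether}, the Jacobi identity and a partition of unity, the fields $\delta^JX_{[J]}$, $1\le|J|\le N$, are closed under commutators, with structure functions bounded in $C^\infty$ uniformly in $\delta\in(0,1]^q$. This is the hypothesis of the following result of Street \cite[Theorem 1.1 and Section 4]{St}, which builds on \cite{NSW,TW}. We denote by $\B$ the open unit ball of $\R^n$.

\begin{teo}\label{street}
For every centre $x$ and every small $\delta\in(0,1]^q$ there is a diffeomorphism $\Phi=\Phi_{x,\delta}$ of $\B$ onto an open subset of $U'$, with $\Phi(0)=x$, such that:
\begin{itemize}
\item[(i)] the pullbacks $Y_J=\Phi^*(\delta^JX_{[J]})$, $1\le|J|\le N$, are bounded in every $C^k(\B)$, and $n$ of them have determinant bounded away from $0$ on $\B$;
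\item[(ii)] $|\det D\Phi|\approx v(x,\delta)$ on $\B$.
\end{itemize}
All bounds are uniform in $x$ and $\delta$.
\end{teo}

Thus the coordinate fields on $\B$ are combinations of the $Y_J$ with coefficients bounded in every $C^k$. In particular $\Phi(\B)$ has diameter $O(\max\delta_i)$, and $f\circ\Phi$ is bounded in every $C^k$ if $f$ is a fixed smooth function. Suppose that a vector valued function $g$ on a ball contained in $\B$ satisfies $Y_ig=M_ig$, $i=1,\dots,q$, with matrices $M_i$ bounded in every $C^k$. Then its coordinate derivatives satisfy equations of the same kind, and Gronwall's lemma gives
\begin{equation}\label{gronwall}
|g(z)|\approx|g(z')|,\qquad|D^kg(z)|\le C_k|g(z)| .
\end{equation}

\begin{lem}\label{sub}
For $y\in\Phi(\B)$ we have $[w_j](y,\delta)\approx[w_j](x,\delta)$ and $v(y,\delta)\approx v(x,\delta)$. The functions $\tilde w_j=w_j\circ\Phi/[w_j](x,\delta)$ are bounded in every $C^k(\B)$, and $|\{|\tilde w_j|<\eps\}|\to0$ as $\eps\to0$, uniformly in $x,\delta$. Moreover $\log|\det D\Phi|$ has bounded gradient.
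\end{lem}
\begin{proof}
By Lemma \ref{noether}, \eqref{gronwall} applies to $g=(Y_{i_1}\cdots Y_{i_k}\tilde w_j)_{0\le k\le N}$, for which $|g(0)|\approx1$. This proves the claims on $[w_j]$ and on the $C^k$ norms. It also shows that a limit of functions $\tilde w_j$ vanishes to order at most $N$ at each point, so that its zero set is null. The sublevel estimate follows by compactness. The claim on $v$ is contained in Theorem \ref{street}. Finally, $Y_J\log|\det D\Phi|=\dv(\delta^JX_{[J]})\circ\Phi-\dv Y_J$ is bounded.
\end{proof}

We fix $\sigma_1\in(0,1/2)$ such that $|\tilde w_j-\tilde w_j(0)|\le1/2$ on $\sigma_1\B$ in every chart. The next lemma is a uniform form of Chow's theorem; for the way it yields a Poincar\'e inequality, compare \cite{LM}.

\begin{lem}\label{chow}
There is $\sigma_0\in(0,\sigma_1)$ with the following property. For every chart there are a word $(i_1,\dots,i_k)$ of bounded length and a set $T\subset[-1,1]^k$ such that, for $z\in\sigma_0\B$ and $t\in T$, the path from $z$ which follows $Y_{i_1},\dots,Y_{i_k}$ for the times $t_1,\dots,t_k$ stays in $\sigma_1\B$, and its endpoint $\Psi_t(z)$ satisfies
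\begin{equation}\label{push}
\int_{\sigma_0\B}g\le C\int_Tg(\Psi_t(z))\,dt\qquad\text{for all }g\ge0.
\end{equation}
Consequently, if $\bar f$ is the mean of $f$ on $\sigma_0\B$,
\begin{equation}\label{poin0}
\int_{\sigma_0\B}|f-\bar f|^2\le C\sum_i\int_{\sigma_1\B}|Y_if|^2 .
\end{equation}
\end{lem}
\begin{proof}
The systems $(Y_1,\dots,Y_q)$ lie in a compact subset of $C^\infty(\B)$ consisting of H\"ormander systems. For one such system, the proof of Chow's theorem gives a word and an arbitrarily small $t^*$ at which $t\mapsto\Psi_t(0)$ has rank $n$. Appending the reversed path, we may assume that $\Psi_{t^*}(0)=0$. By the inverse function theorem with parameters, \eqref{push} holds with the same constants for all nearby systems, $T$ being a neighbourhood of $t^*$. A finite covering makes the constants uniform.

For \eqref{poin0}, take $g=|f-f(z)|^2$, integrate the derivatives of $f$ along the path, and then integrate in $z$. The map from $z$ to any intermediate point of the path is injective, with Jacobian comparable to $1$.
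\end{proof}

\section{A fixed point equation for the sides of the boxes}
The comparison argument below is familiar in dynamic programming, see for instance \cite{BT}.

\begin{lem}\label{fixed}
Let $\mathcal P\subset[0,\infty)^q$ be finite. For $\delta\in(0,1]^q$ let
\[
\Lambda_i(\delta)=\max_{P\in\mathcal P}c_{i,P}\,\delta_1^{P_1}\cdots\delta_q^{P_q},\qquad 0\le c_{i,P}\le1,
\]
and assume that $\inf\Lambda_i>0$, $i=1,\dots,q$. There is $\gamma\ge1$, depending only on $\mathcal P$, such that:
\begin{itemize}
\item[(i)] if $0<r\le R<1$, $\delta\le R\Lambda(\delta)$ and $\delta'\ge r\Lambda(\delta')$, then $\delta\le(R/r)^\gamma\delta'$;
\item[(ii)] for $0<r<1$ the equation $\delta=r\Lambda(\delta)$ has a unique solution $\delta(r)\in(0,r]^q$, and
$(R/r)\delta(r)\le\delta(R)\le(R/r)^\gamma\delta(r)$ for $r\le R<1$;
\item[(iii)] if $K^{-1}r\Lambda(\delta)\le\delta\le Kr\Lambda(\delta)$ and $Kr<1$, then $K^{-\gamma}\delta(r)\le\delta\le K^\gamma\delta(r)$.
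\end{itemize}
\end{lem}
\begin{proof}
Put $u=-\log\delta\ge0$, $u'=-\log\delta'$ and $\mathbf 1=(1,\dots,1)$. For each $i$ choose a monomial realizing $\Lambda_i(\delta)$. Let $M$ be the matrix whose rows are the chosen exponents, and let $e^{-g_i}$, $g_i\ge0$, be the chosen coefficients. The hypotheses of (i) give
\[
u\ge Mu+g+\log(1/R)\mathbf 1,\qquad u'\le Mu'+g+\log(1/r)\mathbf 1 .
\]
The entries of $M$ are nonnegative, so iteration of the first inequality yields $\log(1/R)\sum_{k\ge0}M^k\mathbf 1\le u$. Hence $\sum M^k$ converges and $(I-M)^{-1}$ has nonnegative entries. Subtracting the two inequalities we get
\[
u'-u\le\log(R/r)\,(I-M)^{-1}\mathbf 1 .
\]
Only finitely many matrices $M$ can occur, and (i) follows.

The iterates of $r\Lambda$ starting from $\mathbf 1$ decrease to a positive fixed point. By (i) it is unique and nondecreasing in $r$, and the upper bound in (ii) holds. Moreover $\delta(R)=R\Lambda(\delta(R))\ge R\Lambda(\delta(r))=(R/r)\delta(r)$. Two applications of (i) give (iii).
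\end{proof}

We apply the lemma to $\Lambda_i(\delta)=\prod_j[w_j](x,\delta)^{\alpha_{ij}}\ge\lambda_i(x)$, for which $\mathcal P$ does not depend on $x$, and call the solution $\delta(x,r)$. We put
\[
\Phi_{x,r}=\Phi_{x,\delta(x,r)},\qquad Q_\sigma(x,r)=\Phi_{x,r}(\sigma\B),\qquad v(x,r)=v(x,\delta(x,r)).
\]
Then $|Q_\sigma(x,r)|\approx\sigma^nv(x,r)$.

\begin{prop}\label{boxes}
Let $\Phi=\Phi_{x,r}$.
\begin{itemize}
\item[(i)] There is $D>2$ such that $v(x,r)\le v(x,R)\le(R/r)^Dv(x,r)$ for $r\le R$.
\item[(ii)] If $y\in Q_1(x,r)\cap U_0$, then $\delta(y,r)\approx\delta(x,r)$ and $v(y,r)\approx v(x,r)$.
\item[(iii)] $\Phi^*(r\lambda_iX_i)=\prod_j|\tilde w_j|^{\alpha_{ij}}\,Y_i$.
\item[(iv)] If $y=\Phi(z)\in U_0$, $|z|<1/2$ and $\theta$ is small, then $B(y,\theta r)$ and $Q_1(y,\theta r)$ are contained in $\Phi(z+C\theta\B)$.
\item[(v)] If $\min_j|\tilde w_j(z)|\ge\eps$, then $r\lambda(\Phi(z))\approx\delta(x,r)$ and $\varrho(\Phi(z))\ge cr$, with constants depending on $\eps$.
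\item[(vi)] If $r\le\varrho(x)$, then $\delta(x,r)=r\lambda(x)$ and $|\tilde w_j|\ge1/2$ on $\sigma_1\B$.
\end{itemize}
\end{prop}
\begin{proof}
Part (i) follows from Lemma \ref{fixed}(ii), and (ii) from Lemmas \ref{sub} and \ref{fixed}(iii). The fixed point equation says that $r\lambda_i\circ\Phi=\delta_i\prod_j|\tilde w_j|^{\alpha_{ij}}$. This gives (iii) and the first claim in (v). At the point $\Phi(z)$ in (v) we also have $(r\lambda)^J|X^Jw_j|\le C[w_j](x,\delta)\le C\eps^{-1}|w_j|$, which gives the second claim.

For (iv), a point of $B(y,\theta r)$ is reached from $y$ in unit time by a curve whose speed in the chart $\Phi$ is $O(\theta)$, by (iii), as long as it stays in the chart. The same is true of the images of the radii of $\B$ under $\Phi_{y,\theta r}$. Indeed their velocities are bounded combinations of the fields $\delta(y,\theta r)^JX_{[J]}$, and $\delta(y,\theta r)\le\theta\delta(y,r)\le C\theta\delta(x,r)$.

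In (vi), \eqref{rho} gives $[w_j](x,r\lambda(x))=|w_j(x)|$. Hence $r\lambda(x)$ is the fixed point and $|\tilde w_j(0)|=1$.
\end{proof}

We call a box \emph{regular} if $r\le\varrho(x)$. By (iii), (vi) and \eqref{poin0}, for a regular box and $Q=Q_{\sigma_0}(x,r)$ we have
\begin{equation}\label{poinreg}
\int_Q|u-u_Q|^2\le Cr^2\int_{Q_{\sigma_1}(x,r)}\Gamma(u),
\end{equation}
where $u_Q$ is the mean of $u$ on $Q$.

\section{One dimensional estimates}
Let $\mathcal F$ be the finite set of those functions $X^Jw_j$, $0\le|J|\le N$, which do not vanish identically.

\begin{lem}\label{factor}
There is $S\in(0,1/3]$ such that, for every $i$, $f\in\mathcal F$ and $x\in\overline{U'}$ with $f(x)\ne0$,
\[
f(e^{sX_i}x)=c_x\,e_x(s)\prod_k(s-s_k),\qquad|s|\le S .
\]
Here $0<c_x\le C$, $|e_x|\approx1$, $|e_x'|\le C$, and the $s_k$ are a bounded number of complex numbers with $|s_k|\le2S$.
\end{lem}
\begin{proof}
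By Noetherianity, near each point $X_i^kf=\sum_{l<k}c_lX_i^lf$ for some $k$ and some analytic $c_l$. So, for small $S$, the function $g(s)=f(e^{sX_i}x)$ solves a linear differential equation with bounded holomorphic coefficients in $|s|\le4S$. Put $c_x=\max_{l<k}|g^{(l)}(0)|$. The functions $g/c_x$ are uniformly bounded in this disc and do not have $0$ as a limit. By Hurwitz's theorem they have a bounded number of zeros $s_k$ in $|s|\le2S$. The quotients $e_x$ are bounded by the maximum principle, have no zeros in $|s|<2S$, and do not have $0$ as a limit. Hurwitz's theorem bounds them from below in $|s|\le S$.
\end{proof}

Fix $i$ and $x\in U_0\cap U'$. By the lemma,
\[
\lambda_i(e^{sX_i}x)\approx\ell(s):=c_0\prod_k|s-s_k|^{a_k},\qquad|s|\le S,
\]
where $0<c_0\le1$ and $a_k\in\{0,\alpha_{i1},\dots,\alpha_{im}\}$. We include among the $s_k$, with exponent $0$, the zeros of all other $f\in\mathcal F$ with $f(x)\neq0$. We denote by $A_i$ \emph{the largest number smaller than $1$ of the form $\sum_jk_j\alpha_{ij}$}, with integers $k_j\ge0$.

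Let $|s|\le S/2$ be different from the $s_k$. Lemma \ref{fixed}, with $q=1$, gives a unique $h=h(s,r)\in(0,r]$ such that
\[
h=rc_0\prod_k\max(|s-s_k|,h)^{a_k}.
\]
Call $k$ \emph{active} if $|s-s_k|\le h$, and let $A$ be the sum of the active exponents. The equation gives $h^{1-A}\le r<1$. Therefore $A<1$, that is,
\begin{equation}\label{active}
A\le A_i,\qquad\text{and}\qquad r\ell(t)\approx h\prod_{k\ \mathrm{active}}\Big(\frac{|t-s_k|}{h}\Big)^{a_k}\quad\text{for }|t-s|\le h/2 .
\end{equation}
By Lemma \ref{fixed}(iii), $h(s',r)\approx h(s,r)$ if $|s-s'|\le h(s,r)$.

\begin{prop}\label{segment}
Let $\theta>0$, and assume that $\theta A_i<1$ or that $X_i\lambda_i$ is bounded in $U_0\cap U'$. Then, for every centre $x$ and $0<|s|\le c\lambda_i(x)$,
\[
\frac1s\int_0^s\lambda_i(e^{tX_i}x)^{-\theta}\,dt\le C\lambda_i(x)^{-\theta}.
\]
\end{prop}
\begin{proof}
If $X_i\lambda_i$ is bounded, then $\lambda_i\ge\lambda_i(x)/2$ along the arc. In the other case, $h(0,r_0)\ge r_0\ell(0)\ge2|s|$ if $c$ is small, so that \eqref{active} applies on the arc. By H\"older's inequality with exponents $A/a_k$, it suffices to know that the mean of $|t-s_k|^{-\theta A}$ between $0$ and $s$ is at most $C|s_k|^{-\theta A}$. This is obvious for $|s_k|\ge2|s|$, and follows from $\theta A<1$ otherwise.
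\end{proof}

\begin{lem}\label{oned}
Let $E=\{|t|\le S/2:\min_k|t-s_k|\le\rho\,\ell(t)\}$. For $\rho>0$, $r\le r_0$ and Lipschitz $u$,
\[
\int_E|u|^2\le C(\rho/r)^{1-A_i}\int_{-S}^S\big(|u|^2+r^2\ell^2|u'|^2\big).
\]
\end{lem}
\begin{proof}
We may assume that $\rho\le r$. By Vitali's lemma and the slow variation of $h$, almost all of $[-S/2,S/2]$ is covered by intervals $|t-s|\le h(s,r)/4$ whose doubles have bounded overlap. It is enough to prove the inequality for one such interval and its double. We rescale them to $[-1,1]$ and $[-2,2]$. By \eqref{active}, $E$ becomes a set of measure at most $C\rho/r$, and $r\ell/h\ge c\pi$, where
\[
\pi(\tau)=\prod_{k\ \mathrm{active}}|\tau-\tau_k|^{a_k}
\]
and the $\tau_k\in[-4,4]$ are the real parts of the rescaled active points.

Choose $\tau_*\in[-4,4]$ so that the exponents of the $\tau_k>\tau_*$ add up to some $A'\le A/2$, and those of the $\tau_k<\tau_*$ also add up to at most $A/2$. For $\tau_*<\tau\le\sigma$ we have
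\[
\pi(\sigma)^{-2}\le(\tau-\tau_*)^{-A}\cdot(\sigma-\tau_*)^{-(A-2A')}\prod_{\tau_k>\tau_*}|\sigma-\tau_k|^{-2a_k}.
\]
The factors containing $\sigma$ have nonpositive exponents with sum $-A>-1$. By H\"older's inequality, $\int_\tau^2\pi^{-2}\le C(\tau-\tau_*)^{-A}$ for $|\tau|\le1$. In the same way $\int_{-2}^\tau\pi^{-2}\le C(\tau_*-\tau)^{-A}$ if $\tau<\tau_*$. Comparing $u(\tau)$ with the values of $u$ in $[1,2]$, or in $[-2,-1]$, we obtain
\[
|u(\tau)|^2\le C|\tau-\tau_*|^{-A}\int_{-2}^2\big(|u|^2+\pi^2|u'|^2\big),\qquad|\tau|\le1 .
\]
Integration over a set of measure $C\rho/r$ completes the proof.
\end{proof}

\begin{teo}\label{nonconc}
Let $\kappa=1-\max_iA_i>0$. If $u$ is Lipschitz and supported in a fixed compact subset of $U'$, then for $\rho\le r\le r_0$
\[
\int_{\{\varrho<\rho\}}|u|^2\le C(\rho/r)^\kappa\big(\|u\|_2^2+r^2\E(u)\big).
\]
In particular \eqref{key} holds for all small $r$.
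\end{teo}
\begin{proof}
If $\varrho(y)<\rho$, then $\rho\lambda_i|X_if|>|f|$ at $y$ for some $i$ and some $f\in\mathcal F$; otherwise \eqref{rho}, with $r=\rho$, would follow by induction on $|J|$. Fix $i$ and $f$, and let $F$ be the set where this inequality holds. For almost every $x$, Lemma \ref{factor} gives $|X_if/f|\le C+\sum_k|s-s_k|^{-1}$ at $e^{sX_i}x$. Since $\rho$ is small, $e^{sX_i}x\in F$ implies $\min_k|s-s_k|\le C\rho\,\ell(s)$. We apply Lemma \ref{oned} to $s\mapsto u(e^{sX_i}x)$ and integrate in $x$. The maps $e^{sX_i}$ have Jacobian comparable to $1$, so this yields the required bound for $\int_F|u|^2$. Taking for $\rho/r$ a small constant we get \eqref{key}, with $\rho$ in place of $r$.
\end{proof}

\section{Doubling and Poincar\'e inequalities}
Let $p_*$ be the maximum of $1/(1-A_i)$ over the indices for which $X_i\lambda_i$ is unbounded in $U_0\cap U'$, and let $p_*=1$ if there is no such index.

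\begin{teo}\label{balls}
For every centre $x$ and every small $r$,
\begin{equation}\label{ballbox}
B(x,cr)\subset Q_{\sigma_0/2}(x,r),\qquad Q_1(x,r)\cap U_0\subset B(x,Cr).
\end{equation}
Hence $|B(x,r)|\approx v(x,r)$ and $|B(x,2r)|\le C|B(x,r)|$. If $p_*<p<\infty$ and $f\in C^1(U)$, then
\[
\int_{B(x,r)}|f-f_{B(x,r)}|^p\le Cr^p\int_{B(x,Cr)}\Gamma(f)^{p/2}.
\]
\end{teo}

We treat two kinds of functions together. If $f\in C^1(U)$, we denote by $G(x,r)^p$ the mean of $\Gamma(f)^{p/2}$ on $Q_1(x,r)$. If $f=\min(d(x_0,\cdot),1)$, we put $G=1$; this $f$ is continuous in $U_0$ by Chow's theorem.

\begin{lem}\label{osc}
Let $\eta>0$. If $r\le r_\eta$, there is a constant $\mathsf m=\mathsf m(x,r)$ such that $|f-\mathsf m|\le C_\eta rG(x,r)$ in $Q_{\sigma_0}(x,r)$, outside a set of measure $\eta|Q_{\sigma_0}(x,r)|$.
\end{lem}
\begin{proof}
Consider the paths of Lemma \ref{chow}, indexed by $(z,t)\in\sigma_0\B\times T$. We discard those having a vertex where some $|\tilde w_j|<\eps$. By Lemma \ref{sub}, their measure tends to $0$ with $\eps$, uniformly. Each leg of a remaining path corresponds to an arc of some $X_i$, starting at a point $y$, of duration $|s|\le\delta_i\le C_\eps r\lambda_i(y)$. If $r\le r_\eps$, Proposition \ref{segment} applies to this arc.

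With $\theta=1$ it shows that the endpoints are at distance at most $|\int_0^s\lambda_i^{-1}|\le C_\eps r$. With $\theta=p'$ and H\"older's inequality, it shows that the increment of $f\in C^1$ is at most $C_\eps r$ times the $L^p$ mean of $\lambda_iX_if$ on the arc. The $p$-th power of this mean has integral at most $CG^p$ with respect to $(z,t)$. So the mean is at most $G/\eps$ outside a set of measure $C\eps^p$.

In both cases $|f(\Phi(\Psi_tz))-f(\Phi(z))|\le C_\eps rG$ outside a set of pairs $(z,t)$ whose measure tends to $0$ with $\eps$. By \eqref{push} the same holds for $|f(\Phi(z'))-f(\Phi(z))|$ and pairs $(z,z')\in(\sigma_0\B)^2$. We choose $\eps$ small, then $z$ by Fubini's theorem, and put $\mathsf m=f(\Phi(z))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{balls}]
The first inclusion is Proposition \ref{boxes}(iv). For the rest we use a telescoping argument, as in \cite{HK}. Fix $\theta$ so that $C\theta<\sigma_0/2$ in that proposition. For $y\in Q_{\sigma_0/2}(x,r)\cap U_0$, the sets
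\[
Q^0=Q_{\sigma_0}(x,r),\qquad Q^k=Q_{\sigma_0}(y,\theta^kr),\quad k\ge1,
\]
decrease to $y$, and $|Q^{k+1}|\ge c_1|Q^k|$. Apply Lemma \ref{osc} to them with $\eta=c_1/3$, and call $\mathsf m_k$, $G_k(y)$ the corresponding quantities. Some point of $Q^{k+1}$ is exceptional neither for $Q^k$ nor for $Q^{k+1}$, and $\mathsf m_k\to f(y)$. Therefore
\begin{equation}\label{tele}
|f(y)-\mathsf m_0|\le Cr\sum_{k\ge0}\theta^kG_k(y).
\end{equation}
For $f=\min(d(x,\cdot),1)$, using \eqref{tele} at $y$ and at $x$, we get $d(x,y)\le Cr$. Since $Q_1(x,\theta r)\subset Q_{\sigma_0/2}(x,r)$, this proves \eqref{ballbox}. The volume estimates follow from Proposition \ref{boxes}(i).

If $y'\in Q_1(y,\rho)\cap U_0$, then $y\in B(y',C\rho)$ and $v(y,\rho)\approx v(y',\rho)$. Hence, for $f\in C^1$, Fubini's theorem gives $\int_{B(x,cr)}G_k^p\le C\int_{B(x,Cr)}\Gamma(f)^{p/2}$ for all $k$. Taking $L^p$ norms in \eqref{tele} we obtain the Poincar\'e inequality.
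\end{proof}

\begin{cor}\label{cover}
For every set $E$ of centres and every small $r$ there are at most countably many $x_k\in E$ such that the $Q_{\sigma_0}(x_k,r)$ cover $E$ and each $Q_1(x_k,r)$ meets a bounded number of the others.
\end{cor}
\begin{proof}
Take a maximal $cr$-separated subset of $E$, and use \eqref{ballbox} and doubling.
\end{proof}

\section{Kernel estimates for $\dv(a\nabla)$}
In this section $\Omega\Subset U$ is any open set. The form $\int a\nabla u\cdot\nabla\bar u\approx\E(u)$ is closable on $C_c^\infty(\Omega)$, because the fields $\lambda_iX_i$ are smooth in $U_0$. Its closure is a Dirichlet form. We call $\mathcal V$ its domain, $-\mathcal A$ the associated operator, and put $T(t)=e^{t\mathcal A}$. Functions in $\mathcal V$ are extended by zero. They satisfy \eqref{key} and \eqref{poinreg}, by density.

\begin{prop}\label{sobolev}
Let $s=2D/(D-2)$. For Lipschitz $u$ with compact support in $Q_1(x,r)$,
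\[
\|u\|_s^2\le Cv(x,r)^{-2/D}W(u),\qquad\text{where }W(u)=\|u\|_2^2+r^2\E(u).
\]
\end{prop}
\begin{proof}
Write $v=v(x,r)$ and $e=|\{u\ne0\}|$. We first show that
\begin{equation}\label{FK}
\|u\|_2^2\le C(e/v)^{2/D}W(u).
\end{equation}
Let $\rho=r(C_1e/v)^{1/D}$. If $\rho>r$ there is nothing to prove. Otherwise cover $\{\varrho\ge\rho\}\cap Q_1(x,r)\cap U_0$ by regular boxes $Q_k=Q_{\sigma_0}(x_k,\rho)$, as in Corollary \ref{cover}. We have $|Q_k|\ge c(\rho/r)^Dv\ge2e$ if $C_1$ is large. Thus $u$ vanishes on half of $Q_k$, and the mean can be omitted in \eqref{poinreg}. Summing over $k$ and using \eqref{key} we get $\|u\|_2^2\le C\rho^2\E(u)$, hence \eqref{FK}.

We conclude by truncation, following \cite{BCLS}. For $k\in\mathbb Z$ let $u_k=\min((|u|-2^k)^+,2^k)$ and $e_k=2^{ks}|\{|u|>2^k\}|$. Then \eqref{FK} gives $e_{k+1}\le C(e_k/v)^{2/D}W(u_k)$. Since $\sum W(u_k)\le W(u)$, we find $(\sum e_k)^{1-2/D}\le Cv^{-2/D}W(u)$, and $\sum e_k\approx\|u\|_s^s$.
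\end{proof}

\begin{teo}\label{kernel}
For small $t$, $T(t)$ has a nonnegative kernel which satisfies \eqref{gauss} almost everywhere. The semigroup is analytic in $L^p(\Omega)$ for $1\le p<\infty$.
\end{teo}
\begin{proof}
Cover $\Omega\cap U_0$ as in Corollary \ref{cover}. Write $Q_k=Q_{\sigma_0}(x_k,r)$, $Q_k^*=Q_1(x_k,r)$, $v_k=v(x_k,r)$, and let $1_k$ be the indicator function of $Q_k\cap\Omega$. Call $k,l$ adjacent if $Q_k^*\cap Q_l^*\ne\emptyset$. This graph has bounded degree, and we denote its distance by $\mathsf d$.

By Proposition \ref{boxes}(iii), a cut-off function $\chi$ in $Q_k^*$ satisfies $\Gamma(\chi)\le Cr^{-2}\|\nabla(\chi\circ\Phi)\|_\infty^2$. These cut-offs and Proposition \ref{sobolev} are all that Moser's iteration requires, see \cite[Section 5.2]{SC}. For $u(s)=T(s)f$, $f\ge0$, it gives
\begin{equation}\label{moser}
\|1_ku(s)\|_\infty^2\le\frac C{r^2v_k}\int_0^s\!\!\int_{Q_k^*}u^2,\qquad r^2/3\le s\le r^2 .
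\end{equation}

Let $0\le\chi_l\le1$ be a fixed bump function in the chart of $Q_l^*$, equal to $1$ on $Q_l$. Fix $k$ and an integer $R\ge0$, and put
\[
\psi=\sum_{j=0}^{R-1}\ \max_{\mathsf d(k,l)\le j}\chi_l .
\]
Finitely many $\chi_l$ occur, so $\psi$ is Lipschitz. Almost everywhere in $Q_l^*\cap\Omega$, the $j$-th term is $0$ if $j\le\mathsf d(k,l)-2$ and is $1$ if $j\ge\mathsf d(k,l)+1$. Thus $|\psi-\psi_l|\le1$ there, where $\psi_l=(R-\mathsf d(k,l))^+$, and $\Gamma(\psi)\le Cr^{-2}$ in $\Omega$. Davies' energy estimate \cite{Da} gives
\begin{equation}\label{davies}
\|e^{\beta\psi}T(s)e^{-\beta\psi}\|_{2\to2}\le Ce^{C\beta^2},\qquad\beta\in\R,\ s\le r^2 .
\end{equation}
Together with \eqref{moser} this yields $\|1_lT(s)e^{-\beta\psi}\|_{2\to\infty}\le Cv_l^{-1/2}e^{C\beta^2-\beta\psi_l}$. We compose this bound for $(k,\beta)$ with the adjoint of the bound for $(l,-\beta)$, take $R\le\mathsf d(k,l)$ and optimize in $\beta$ and $R$. For $F(t)=1_kT(t)1_l$ we obtain
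\[
\|F(t)\|_{1\to\infty}\le C(v_kv_l)^{-1/2}e^{-c\,\mathsf d(k,l)^2},\qquad r^2\le t\le2r^2 .
\]
Writing $T''(t)=T(t/3)\,\mathcal A^2T(t/3)\,T(t/3)$ and using analyticity in $L^2$, we also have $\|F''(t)\|_{1\to\infty}\le Cr^{-4}(v_kv_l)^{-1/2}$. By interpolation of derivatives on $[r^2,2r^2]$, $r^2F'$ satisfies the same bound as $F$, with a smaller $c$.

Now take $t=r^2$. We have $C^{-\mathsf d(k,l)}\le v_l/v_k\le C^{\mathsf d(k,l)}$, and $d(x,y)\le Cr(\mathsf d(k,l)+1)$ for almost all $x\in Q_k$, $y\in Q_l$. This proves \eqref{gauss}. At most $C^j$ indices are at distance $j$ from a given one, so summation over the boxes gives $\|t\mathcal AT(t)\|\le C$ in $L^1$ and in $L^\infty$, hence in every $L^p$.
\end{proof}

We say that $\Omega$ is \emph{adapted} if it is a union of connected components of $\{w_1\cdots w_m\ne0\}$. Since zero exponents are allowed, any finite set of analytic functions describing the boundary can be added to the $w_j$. If $\Omega$ is adapted, $x\in\Omega$ and $r\le\varrho(x)$, then $Q_{\sigma_1}(x,r)\subset\Omega$ by Proposition \ref{boxes}(vi). We can then extend the eigenvalue estimates of \cite{FP}.

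\begin{cor}
Let $\Omega$ be adapted, let $\mathcal N(\tau)\le\infty$ be the dimension of the spectral subspace of $-\mathcal A$ for $[0,\tau]$, and put
$\mathcal I(r)=\int_{\Omega\cap\{\varrho\ge r\}}v(x,r\lambda(x))^{-1}dx$.
For large $\tau$,
\[
c\,\mathcal I(C\tau^{-1/2})\le\mathcal N(\tau)\le C\,\mathcal I(c\tau^{-1/2}).
\]
\end{cor}
\begin{proof}
Cover $\Omega\cap U_0\cap\{\varrho\ge r\}$ as in Corollary \ref{cover}. By Proposition \ref{boxes}, the number of boxes lies between $c\mathcal I(r)$ and $C\mathcal I(cr)$. A fixed proportion of them are disjoint and carry bump functions with $\E(u)\le Cr^{-2}\|u\|_2^2$. If $u\in\mathcal V$ has zero mean on all of them, then $\|u\|_2^2\le Cr^2\E(u)$ by \eqref{key} and \eqref{poinreg}. The min-max principle gives the result.
\end{proof}

\section{Generation and maximal regularity with a drift}
We now assume that $\Omega$ is adapted and that the $X_i$ span $\R^n$ at each point of $\Omega$. Then $\Omega\subset U_0$, and $a$ degenerates only at the boundary. The drift is a finite sum
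\[
b=\sum_k\nu_kZ_k,\qquad\nu_k=\prod_j|w_j|^{\beta_{kj}},
\]
where the $Z_k$ are real analytic vector fields in $U$ and the $\beta_{kj}$ are real numbers of any sign. The potential is measurable and satisfies, for some $\omega\ge0$,
\begin{equation}\label{V}
0\le V\le C\varrho^{-2},\qquad V+\dv b\ge-\omega\quad\text{in }\Omega .
\end{equation}
These assumptions hold if $V=0$ and $b$ is analytic in $U$. They therefore cover all operators $\sum a_{kl}D_{kl}+\beta\cdot\nabla$ with analytic coefficients and $a$ as in \eqref{L}.

Let $\Omega_k\Subset\Omega$ be an increasing exhaustion. In $\Omega_k$ the operator $\mathcal L$ is uniformly elliptic with bounded coefficients. Its Dirichlet semigroups $T_k(t)$ are positive, contractive in $L^\infty$, and bounded by $e^{\omega t}$ in $L^1$. They increase to the \emph{minimal semigroup} $T(t)$, which is strongly continuous in $L^p(\Omega)$, $1\le p<\infty$, and the resolvents converge strongly. Its generator is the Dirichlet realization of $\mathcal L$.

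\begin{teo}\label{main}
The following conditions are equivalent.
\begin{itemize}
\item[(i)] $T(t)$ is analytic in $L^p(\Omega)$ for some $1<p<\infty$.
\item[(ii)] $T(t)$ is analytic and has maximal regularity in $L^p(\Omega)$ for every $1<p<\infty$.
\item[(iii)] Inequality \eqref{D} holds for all $x\in\Omega$.
\end{itemize}
\end{teo}

In a chart $\Phi=\Phi_{x,r}$ put $\tilde b=r^2\Phi^*b$. Since $\sum_J|Y_J\cdot\xi|\approx|\xi|$, condition (iii) says exactly that $|\tilde b(0)|\le C$ for all regular boxes centred in $\Omega$. Restricting to $r\le r_0$ changes only the constant. More generally, by Proposition \ref{boxes}(v),
\begin{equation}\label{bdd}
|\tilde b(z)|\le C_\eps\quad\text{if $\min_j|\tilde w_j(z)|\ge\eps$ and \eqref{D} holds at $\Phi(z)$.}
\end{equation}
The next lemma shows that $\tilde b$ behaves like a polynomial, in spite of possible cancellations among its terms.

\begin{lem}\label{drift}
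Assume either that the box is regular and $\B_1=\sigma_1\B$, or that $b$ is analytic in $U$ and $\B_1=\B$. For every ball $\B'\subset\B_1$,
\[
\|\tilde b\|_{C^k(\B_1)}\le C\sup_{\B'}|\tilde b|,
\]
where $C$ depends on $k$ and on the radius of $\B'$.
\end{lem}
\begin{proof}
Put $W_i=\delta_iX_i$ and $\zeta_{J,j}=W^Jw_j/w_j$, and let $\zeta$ be the list of these functions for $1\le|J|\le N$. We have
\[
W_i\zeta_{J,j}=\zeta_{(i,J),j}-\zeta_{i,j}\zeta_{J,j},\qquad W_i\nu_k=\nu_k\sum_j\beta_{kj}\zeta_{i,j}.
\]
Near a given point of $\overline{U'}$, Lemma \ref{noether} expresses $W_i\zeta$ and $W_i\nu_k/\nu_k$ as polynomials in $\delta,\zeta$ with analytic coefficients. Regard $\delta,\zeta$ as indeterminates. These formulas lift each iterated commutator $(\operatorname{ad}W)^Jb$ to the free module over $\mathcal O[\delta,\zeta]$ whose basis consists of the symbols $\nu_kD_l$. This module is Noetherian. Hence, for some $N'$ and in a neighbourhood of the point, the commutators with $|J|=N'+1$ are combinations of the shorter ones, with coefficients in $\mathcal O[\delta,\zeta]$. Every small box lies in one of finitely many such neighbourhoods.

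For a regular box, $\zeta\circ\Phi$ is bounded in every $C^k(\B_1)$. If $b$ is analytic, $\zeta$ is not needed. In both cases $g=((\operatorname{ad}Y)^J\tilde b)_{0\le|J|\le N'}$ satisfies a system $Y_ig=M_ig$ with matrices bounded in every $C^k(\B_1)$, because $Y_iZ=[Y_i,Z]+(DY_i)Z$ for any field $Z$. By \eqref{gronwall},
\[
\|\tilde b\|_{C^k(\B_1)}\le C_k\inf_{\B_1}|g|\le C_k'\|\tilde b\|_{C^{N'}(\B')}.
\]
We take $k>N'$ and use the interpolation inequality between $C^0(\B')$ and $C^k(\B')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Stein's interpolation theorem, analyticity for one $p\in(1,\infty)$ is equivalent to analyticity for all such $p$. A positive contraction semigroup on $L^p$ which is bounded analytic has maximal regularity \cite{We}. Applying this to $e^{-\omega't}T(t)$, with $\omega'$ large, we see that (i) and (ii) are both equivalent to analyticity in $L^2$.

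Let $\operatorname{Re}\mu\ge\omega+1$, $f\in L^2$ and $u=(\mu-\mathcal L)^{-1}f$. The energy identity in $\Omega_k$, \eqref{V} and weak lower semicontinuity show that $u\in\mathcal V$ and
\begin{equation}\label{energy}
\E(u)+\int V|u|^2\le C\|f\|_2\|u\|_2 .
\end{equation}
Moreover, for $\phi\in C_c^\infty(\Omega)$,
\begin{equation}\label{weak}
\int f\bar\phi=\int u\,\big((\mu+V)\bar\phi+\dv(b\bar\phi)\big)+\int a\nabla u\cdot\nabla\bar\phi .
\end{equation}

\emph{Sufficiency.} Assume (iii). Let $|\mu|$ be large and $r=|\mu|^{-1/2}$. Consider a regular box $Q=Q_{\sigma_0}(x,r)$ with $x\in\Omega$, and put $Q^*=Q_{\sigma_1}(x,r)\subset\Omega$. Let $\phi\ge0$ be a fixed bump function in $\sigma_0\B$, carried to $Q$ by $\Phi$. By \eqref{bdd} and Lemma \ref{drift}, $\tilde b$ is bounded in $C^1(\sigma_1\B)$. Using Lemma \ref{sub} for the Jacobian, and Proposition \ref{boxes}, we get
\[
|\dv(b\phi)|+V+\Gamma(\phi)\le Cr^{-2}\ \text{ in }Q,\qquad\int\phi\approx|Q| .
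\]
Since $\int\dv(b\phi)=0$, we can replace $u$ by $u-u_Q$ in the drift term of \eqref{weak}. Solving \eqref{weak} for $\int u\phi$ and using \eqref{poinreg}, we find
\[
\frac1{|Q|}\Big|\int u\phi\Big|^2\le Cr^4\int_Q|f|^2+Cr^2\int_{Q^*}\big(\Gamma(u)+V|u|^2\big).
\]
By \eqref{poinreg} again, $\int_Q|u|^2$ obeys the same bound. We sum over a covering of $\Omega\cap\{\varrho\ge r\}$ given by Corollary \ref{cover}. Then \eqref{key} and \eqref{energy} yield
\[
\|u\|_2^2\le Cr^4\|f\|_2^2+Cr^2\|f\|_2\|u\|_2 .
\]
Hence $\|(\mu-\mathcal L)^{-1}\|\le C/|\mu|$ in a right half-plane, and $T(t)$ is analytic in $L^2$.

\emph{Necessity.} Let $T(t)$ be analytic in $L^2$, and let $\mu=\omega+1+i\tau$ with $\tau$ large. Take $f=\phi$. Then $\|u\|_2\le C\|\phi\|_2/\tau$, and $\E(u)\le C\|\phi\|_2^2/\tau$ by \eqref{energy}. So \eqref{weak} gives
\begin{equation}\label{test}
\|\phi\|_2\le C\tau^{-1}\|(\bar\mu+V)\phi+\dv(b\phi)\|_2+C\tau^{-1/2}\E(\phi)^{1/2}.
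\end{equation}
If (iii) fails, there are regular boxes centred in $\Omega$ for which $K=\sup_{\sigma_0\B}|\tilde b|$ is arbitrarily large. By Lemma \ref{drift}, $\tilde b/K$ is bounded in every $C^k(\sigma_1\B)$, and it has length at least $1/2$ somewhere in $\sigma_0\B$. Straightening this field, we find a ball $\B'\subset\sigma_1\B$ of fixed radius and a real function $\vartheta$ on it with $\tilde b\cdot\nabla\vartheta=K$ and $|\nabla\vartheta|\le C$. Let $\chi$ be a fixed bump function in $\B'$, and choose
\[
M=\sqrt K,\qquad\phi\circ\Phi=\chi e^{iM\vartheta},\qquad\tau=KMr^{-2}.
\]
The term $i\tau\phi$ in $b\cdot\nabla\phi$ cancels the term $-i\tau\phi$ in $\bar\mu\phi$. Since $|\dv b|+V\le CKr^{-2}$ on the support of $\phi$,
\[
\|(\bar\mu+V)\phi+\dv(b\phi)\|_2\le CKr^{-2}\|\phi\|_2,\qquad\E(\phi)\le CM^2r^{-2}\|\phi\|_2^2 .
\]
Thus \eqref{test} gives $1\le CK^{-1/2}+CK^{-1/4}$, which is false for large $K$.
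\end{proof}

\begin{cor}\label{endpoint}
Let $b$ be analytic in $U$, and let \eqref{D} hold at all points of $U_0$ in a neighbourhood of $\overline\Omega$. Then the minimal semigroup satisfies the conclusions of Theorem \ref{kernel}.
\end{cor}
\begin{proof}
By Lemma \ref{sub}, every chart contains a ball of fixed radius on which all $|\tilde w_j|$ exceed a fixed $\eps$. By \eqref{bdd} and Lemma \ref{drift}, $\tilde b$ is bounded on $\B$, whether or not the box is regular. So the cut-offs in the proof of Theorem \ref{kernel} satisfy $|b\cdot\nabla\chi|\le Cr^{-2}\|\nabla(\chi\circ\Phi)\|_\infty$, and $|b\cdot\nabla\psi|\le Cr^{-2}$.

In the energy estimates behind \eqref{moser} and \eqref{davies}, the potential has the right sign, and the drift contributes
\[
\int(b\cdot\nabla u)u^{p-1}g=-\frac1p\int u^p\,(b\cdot\nabla g+g\dv b),
\]
with $g=\chi^2$ or $g=e^{2\beta\psi}$. These terms are of order $r^{-2}$, like the ones already present. Hence \eqref{moser} and \eqref{davies} hold for the $T_k$ and their adjoints, uniformly in $k$, and so for $T$ and its adjoint. By Theorem \ref{main}, $T$ is analytic in $L^2$, and the rest of the proof is unchanged.
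\end{proof}

\section{Examples and sharpness of the assumptions}
\subsection{Different normal and tangential rates}
Let $\Omega=\{w>0\}\Subset U$ with $\nabla w\ne0$ on $\partial\Omega$. Suppose that $a$ is elliptic inside $\Omega$ and that, near the boundary,
\[
a\xi\cdot\xi\approx w^{\alpha_1}|\xi_\tau|^2+w^{\alpha_2}|\xi_\nu|^2,\qquad\alpha_1,\alpha_2\ge0,
\]
where $\xi_\nu$ is the component along $\nabla w$ and $\xi_\tau=\xi-\xi_\nu$. This is \eqref{L} for the fields $\nabla w$, $(D_kw)D_l-(D_lw)D_k$ and $D_k$, with weights $|w|^{\alpha_2/2}$, $|w|^{\alpha_1/2}$ and $|w|^{1+\alpha_1+\alpha_2}$.

Tangential fields annihilate $w$, so $\varrho^{-1}\approx1+w^{\alpha_2/2-1}$. Their commutators are tangential, and every other nonzero commutator has weight at most $w^{(\alpha_1+\alpha_2)/2}$. Hence the terms with $|J|=1$ dominate the sum in \eqref{D}. For $b$ and $V$ as in Section 7, the semigroup is therefore analytic, with maximal regularity, if and only if
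\[
|b_\nu|\le C\big(w^{\alpha_2-1}+w^{\alpha_2/2}\big),\qquad
|b_\tau|\le C\big(w^{\frac{\alpha_1+\alpha_2}2-1}+w^{\alpha_1/2}\big)
\]
near $\partial\Omega$. For $\alpha_2<2$, the drift in \eqref{model} has exactly the largest admissible size.

The operator \eqref{model} without potential also falls directly under Section 6, on bounded sets, when $\alpha_1\ge0$, $2c\ge\alpha_2$ and $\theta=c+1-\alpha_2>0$. The substitution $s=y^\theta$, of the kind used in \cite{MNS}, turns it into $s^{\alpha_1/\theta}\Delta_x+\theta^2D_s(s^{(2c-\alpha_2)/\theta}D_s)$.

\subsection{Corners and interacting degeneracies}
The Fleming--Viot matrix on the simplex corresponds to the fields $|x_kx_l|^{1/2}(D_k-D_l)$, $0\le k<l\le n$, where $x_0=1-x_1-\dots-x_n$ and $D_0=0$. Near the simplex $\varrho^2\approx\min|x_k|$ and $\Gamma(u)\ge c\varrho^2|\nabla u|^2$. So every analytic drift satisfies \eqref{D}, and Corollary \ref{endpoint} applies.

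In the cube $(0,1)^n$ take $X_i=D_i$, with any monomials $\lambda_i$. Then
\[
\varrho^{-1}\approx1+\max_i\frac{\lambda_i}{x_i(1-x_i)},
\]
and \eqref{D} reads $|b_i|\le C\lambda_i/\varrho$. For instance, if $\beta$ is analytic, then $x_1x_2\Delta+\beta\cdot\nabla$ generates an analytic semigroup in $L^p((0,1)^2)$ if and only if $\beta(0)=0$.

For $|x_2|^\alpha D_1$ and $|x_1|^\beta D_2$, each variable controls the diffusion of the other. The fixed point equation is
\[
\delta_1=r\max(|x_2|,\delta_2)^\alpha,\qquad\delta_2=r\max(|x_1|,\delta_1)^\beta .
\]
Here $X_i\lambda_i=0$, so that $p_*=1$. Doubling, the Poincar\'e inequality for all $p>1$ and the Gaussian bounds hold for all $\alpha,\beta\ge0$.

\subsection{Limits of the results}
For the field $|x|^AD_x$ on $\R$, $0<A<1$, we have $p_*=1/(1-A)$. If $1<p\le p_*$, then $|x|^{-Ap'}$ is not integrable at $0$. The function $\operatorname{sign}x$ is then a limit of smooth functions whose $p$-energy tends to $0$, and the Poincar\'e inequality fails. So the range in Theorem \ref{balls} cannot be enlarged in general.

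Theorem \ref{main} does not follow from form methods. The operator $D_y(yD_y)+D_y$ on $(0,1)$ satisfies \eqref{D}. However, let $u=y^{i\eps}\chi(\eps^2\log y)$, with a real $0\ne\chi\in C_c^\infty(-2,-1)$. As $\eps\to0$, $\E(u)+\|u\|_2^2$ stays bounded, while $\operatorname{Im}\int u'\bar u\approx1/\eps$. Thus the form is not sectorial.

Analyticity cannot be replaced by smoothness, since the balls of $D_x$, $e^{-1/x^2}D_y$ are not doubling.

Finally, negative exponents cannot be allowed in $a$. In a small disc centred at the origin take $a=\lambda^2I$, with
\[
\lambda=\frac{|y^2-x^4|^{\alpha}}{(y^2+x^4)^{\alpha/2}}\approx\min\big(|y-x^2|,|y+x^2|\big)^\alpha,\qquad\frac12<\alpha<1 .
\]
This weight is bounded and continuous. Since $\alpha<1$, balls of a fixed radius have measure bounded from below, so \eqref{gauss} would make $T(t)$ bounded from $L^1$ to $L^\infty$. Since $\alpha>1/2$, the two parabolas have zero capacity. Hence $u=\chi(x/\eps)1_{\{|y|<x^2\}}$ belongs to $\mathcal V$ for $\chi\in C_c^\infty(1,2)$, and $\E(u)\le C\eps^{4\alpha-2}\|u\|_2^2$. By Jensen's inequality we would get
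\[
e^{-Ct}\|u\|_2^2\le(T(t)u,u)\le C_t\|u\|_1^2\le C_t'\,\eps^3\|u\|_2^2,
\]
which is impossible for small $\eps$.

\end{document}
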